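\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\title{Rays and flats for ergodic cocycles in Busemann convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicative ergodic theorem of Karlsson and Margulis requires a space
that is both Busemann convex and uniformly convex. We remove the second
hypothesis for proper cocompact spaces, and thereby identify the Poisson
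boundary of random walks with finite first moment on Busemann groups. Among
proper cocompact spaces with a convex bicombing, we determine exactly those in
which the theorem holds. We also extend it to cocycles over $\N^k$ and $\Z^k$,
where the ray is replaced by an asymptotically flat cone.
\end{abstract}

\maketitle

\section{Introduction}

The law of large numbers says that a random walk in Euclidean space follows a
straight line, up to an error that is small compared with the time elapsed.
Kaimanovich~\cite{Ka87} observed that Oseledets' theorem makes the same
assertion in the symmetric space of positive definite matrices. In this form
the statement is meaningful in any space with a good notion of straight line.
When it holds for a random walk on a discrete group, it usually determines all
the bounded harmonic functions as well~\cite{Ka00}.

The basic result in nonpositive curvature is due to Karlsson and
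Margulis~\cite{KM99}. It applies to ergodic products of $1$-Lipschitz maps of a
complete geodesic space, under two assumptions: the distance between geodesics
is a convex function, as in Busemann's definition of nonpositive curvature, and
the space is uniformly convex, with one modulus for balls of all sizes. Both
hold in CAT(0) spaces. Later results go in two other directions. One can drop
all assumptions on the space, at the price of replacing the ray by a
horofunction~\cite{KL06,GK20}. Or one can keep the ray, for independent
products of isometries, given a boundary with a suitable visibility
property~\cite{Ti15}.

This leaves open what happens under Busemann's condition alone, even for a
simple random walk on a \emph{Busemann group}, that is, a group acting properly
and cocompactly by isometries on a proper Busemann space. Compactness gives a
modulus of convexity at each fixed scale, but it does not prevent this modulus
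from degenerating as the scale grows. Large scales are the only ones that
matter in an ergodic theorem.

We show that this degeneration cannot occur. The reason is elementary: a large
triangle that is almost degenerate can be cut into small rhombi that are almost
degenerate, and its width is at most the sum of theirs. Together with the good
times of a subadditive cocycle, this yields a criterion for the existence of
the ray, which is also necessary in cocompact spaces. We then treat cocycles
with several commuting time parameters.

The geometric estimate is stated in Paragraph~\ref{subsec:rhombi} and the
ergodic theorem, with its converse, in Paragraph~\ref{subsec:rays}. Their
proofs occupy Sections~\ref{sec:triangles} and~\ref{sec:rays}. The two
applications described in Paragraph~\ref{subsec:applications} are proved in
Sections~\ref{sec:poisson} and~\ref{sec:several}.

\subsection{Width of rhombi}
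\label{subsec:rhombi}

Let $(X,d)$ be a complete metric space. By a \emph{convex bicombing} we mean a
choice, for all $x,y\in X$, of a constant speed minimizing geodesic
$\sigma_{xy}:[0,1]\to X$ from $x$ to $y$, with two properties. First, every
subsegment of a chosen geodesic is, after an increasing affine change of
parameter, the chosen geodesic between its endpoints. Second,
\begin{equation}
\label{eq:conical}
 d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq(1-t)\,d(x,x')+t\,d(y,y').
\end{equation}
These are the consistent convex bicombings of Descombes and Lang~\cite{DL15}.
A path is \emph{straight} if its restriction to each compact interval is an
affinely parametrized chosen geodesic. Any constant speed is allowed, including
zero. The distance between two straight paths is a convex function of time.
By~\eqref{eq:conical}, a pointwise limit of straight paths is straight. We call
$X$ \emph{cocompact} if the isometries preserving $\sigma$ act cocompactly.

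A \emph{Busemann space} is a uniquely geodesic space whose geodesics form a
convex bicombing. All its isometries preserve this bicombing. Normed spaces,
and proper injective spaces of finite combinatorial dimension~\cite{DL15},
carry convex bicombings but are in general not uniquely geodesic.

Four points $p,m,m',q$ form an \emph{$(r,\eta)$-rhombus} if
\[
 d(p,m),\ d(p,m'),\ d(m,q),\ d(m',q)\leq(1+\eta)r,
 \qquad d(p,q)\geq(2-\eta)r.
\]
Its \emph{width} is $d(m,m')$. Let $w(r)$ be the limit, as $\eta\downarrow0$,
of the supremum of the widths of $(r,\eta)$-rhombi, with $\sup\emptyset=0$.
Set
\[
 \kappa(X)=\inf_{r>0}\frac{w(r)}{r}\in[0,2].
\]
If $X$ is proper and cocompact, a compactness argument shows that $w(r)$ is the
largest distance between two midpoints of a pair of points at distance $2r$.
Hence
\begin{equation}
\label{eq:busemann}
 \kappa(X)=0\quad\text{for every proper cocompact Busemann space.}
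\end{equation}
The same is true for uniformly convex spaces, where $w$ vanishes, and for
Gromov hyperbolic spaces, where $w$ is bounded.

Although $\kappa(X)$ is an infimum over scales, it controls every large scale.

\begin{thm}
\label{thm:triangle}
Let $X$ carry a convex bicombing, and let $\epsilon>0$. There are $\delta>0$
and $R_0>0$ with the following property. If $x,y,z\in X$ satisfy
\[
 R\coloneqq d(x,y)\geq R_0,\qquad L\coloneqq d(x,z)\geq2R,\qquad
 d(x,y)+d(y,z)\leq L+\delta R,
\]
then $d(y,\sigma_{xz}(R/L))\leq(\kappa(X)+\epsilon)R$.
\end{thm}

No upper bound is imposed on $L/R$, and this is what the ergodic theorem needs.

\begin{cor}
\label{cor:cones}
A space with a convex bicombing has $\kappa(X)=0$ if and only if all its
asymptotic cones are uniquely geodesic. In particular, the asymptotic cones of
a proper cocompact Busemann space are uniquely geodesic.
\end{cor}

The principle that convexity carries large-scale configurations down to a fixed
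scale is familiar. It underlies the construction of flats by
Kleiner~\cite{Kl99} and by Descombes and Lang~\cite{DL16}. Local criteria for
Busemann convexity and uniform convexity of cell complexes were given by
Haettel, Hoda and Petyt~\cite{HHP25}.

\subsection{Random products and straight rays}
\label{subsec:rays}

Let $T$ be an ergodic measure preserving map of a standard probability space
$(\Omega,\mu)$. To each $\omega$ attach a \emph{semi-contraction}
$\varphi(\omega)$ of $X$, that is, a $1$-Lipschitz self-map. It need not
preserve the bicombing. Fix $x_0\in X$ and put
\[
 u(n,\omega)=\varphi(\omega)\varphi(T\omega)\dotsm\varphi(T^{n-1}\omega),
 \qquad x_n(\omega)=u(n,\omega)x_0.
\]
We assume that each map $\omega\mapsto x_n(\omega)$ is measurable with
separable range. The cocycle $u$ is \emph{integrable} if
$d(x_0,x_1)\in L^1(\mu)$. Kingman's theorem then gives a constant $A\geq0$, the
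\emph{drift}, such that $d(x_0,x_n)/n\to A$ almost surely.

\begin{thm}
\label{thm:ray}
Let $X$ be a complete space with a convex bicombing and $\kappa(X)=0$, for
instance a proper cocompact Busemann space. Let $u$ be an integrable ergodic
cocycle of semi-contractions of $X$. For almost every $\omega$ there is a
unique straight ray $\gamma_\omega:[0,\infty)\to X$ starting at $x_0$ such that
\[
 \lim_{n\to\infty}\frac1n\,d(u(n,\omega)x_0,\gamma_\omega(n))=0.
\]
Its speed is $A$, and it depends measurably on $\omega$.
\end{thm}

The theorem of~\cite{KM99} is the uniformly convex case. In cocompact spaces
our hypothesis cannot be weakened, even for the iterates of one map.

\begin{thm}
\label{thm:converse}
Let $X$ be a proper cocompact space with a convex bicombing and $\kappa(X)>0$.
There are a semi-contraction $f$ of $X$ and a point $x_0$ such that no straight
ray $\gamma$ satisfies $d(f^nx_0,\gamma(n))=o(n)$.
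\end{thm}

For a finite dimensional normed space, $\kappa=0$ means that the norm is
strictly convex. For a single map of such a space, the two theorems reduce to a
result of Kohlberg and Neyman~\cite{KN81}.

\subsection{Applications}
\label{subsec:applications}

The visual boundary $\partial X$ of a proper space with a convex bicombing is
the space of unit speed straight rays from $x_0$. Every unit speed straight ray
is at bounded distance from exactly one of these, so isometries preserving
$\sigma$ act on $\partial X$; see~\cite{DL15}.

\begin{cor}
\label{cor:poisson}
Let $X$ be a proper cocompact Busemann space, or more generally a proper
cocompact space with a convex bicombing and $\kappa(X)=0$. Let a countable
group $G$ act properly on $X$ by isometries preserving the bicombing. Let $\pi$
be a probability measure on $G$ with $\sum_g\pi(g)\,d(x_0,gx_0)<\infty$, and
let $A$ be the drift of the corresponding random walk.

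If $A=0$, the Poisson boundary of $(G,\pi)$ is trivial. If $A>0$, almost every
sample path converges to a point of $\partial X$, and $\partial X$ with the
hitting measure is the Poisson boundary.
\end{cor}

The group $G$ itself need not act cocompactly. The second case occurs whenever
the support of $\pi$ generates a non-amenable group, since the Poisson boundary
is then non-trivial.

\medskip

We turn to several time parameters. Let $S$ be $\N^k$ or $\Z^k$, and let $V$ be
$[0,\infty)^k$ or $\R^k$ accordingly. Let $(T^p)_{p\in S}$ be an ergodic
measure preserving action on $(\Omega,\mu)$. The individual maps $T^p$ need not
be ergodic. A cocycle is now a family of semi-contractions with
\[
 u(0,\omega)=\mathrm{id},\qquad u(p+q,\omega)=u(p,\omega)\,u(q,T^p\omega).
\]
When $S=\Z^k$ these maps are necessarily isometries. Put
$x_p(\omega)=u(p,\omega)x_0$, with the same measurability assumption as before.
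We call $u$ integrable if
\[
 b(\omega)\coloneqq\max_{1\leq i\leq k}d(x_0,x_{e_i}(\omega))
\]
is integrable, where $e_1,\dots,e_k$ is the standard basis.

\begin{thm}
\label{thm:flat}
Let $X$ be a complete space with a convex bicombing and $\kappa(X)=0$, and let
$u$ be an integrable cocycle over an ergodic action of $S$. There is a seminorm
$\norm{\cdot}$ on $\R^k$, and for almost every $\omega$ there is a map
$\Gamma_\omega:V\to X$ with $\Gamma_\omega(0)=x_0$, such that the following
hold.
\begin{enumerate}
\item Each path $t\mapsto\Gamma_\omega(tv)$ is a straight ray, and for
$v,v'\in V$,
\[
 d(\Gamma_\omega(v),\Gamma_\omega(v'))\leq\norm{v-v'}
 =\lim_{t\to\infty}\frac1t\,d(\Gamma_\omega(tv),\Gamma_\omega(tv')).
\]
\item For every $p\in S$ one has $d(x_{np},\Gamma_\omega(np))=o(n)$.
\item If $\int_0^\infty\mu(b>\lambda)^{1/k}\dd\lambda<\infty$, for instance if
$b\in L^s$ for some $s>k$, then $d(x_p,\Gamma_\omega(p))=o(\abs p)$ as
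$p\to\infty$ in $S$.
\item If $X$ is CAT(0), then $\norm{\cdot}^2$ is a quadratic form.
\item If $X$ is proper and cocompact, then it contains an isometric copy of the
normed space $\R^k/\{v:\norm v=0\}$.
\end{enumerate}
\end{thm}

This can be viewed as a measurable version of the flat torus theorem. For
$S=\Z^k$ and $X$ a CAT(0) space, it says that the directions of escape form a
round sphere in the Tits boundary, empty if the seminorm vanishes. For matrix
cocycles, the corresponding statement is the higher rank Oseledets theorem,
see~\cite[Theorem~2.4]{BRW23}. For isometries, the existence of a limit shape
for $d(x_0,x_p)$ is due to Bj\"orklund~\cite{Bj10}, following
Boivin~\cite{Bo90}. The Lorentz condition in~(3) is the one used in these
papers and in~\cite{BD91}. Theorem~\ref{thm:flat} describes the position of
$x_p$ as well as its distance to $x_0$, and it allows non-invertible maps.

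\begin{rem}
Two related questions are not settled here. We do not know whether the
conclusion of Theorem~\ref{thm:ray} holds in every proper Busemann space,
without cocompactness. Also, the map in Theorem~\ref{thm:converse} is not an
isometry, so the conclusion might survive for isometries when $\kappa(X)>0$.
In particular, Corollary~\ref{cor:poisson} does not cover groups acting on
injective spaces that contain an $\ell^\infty$-plane.
\end{rem}

\section{Almost degenerate triangles}
\label{sec:triangles}

To prove Theorem~\ref{thm:triangle}, we fill the triangle with the straight
segments from the side $\sigma_{xy}$ to the vertex $z$. Along each of these
segments, the distance to $z$ decreases at unit rate. The copies of
$\sigma_{xy}$ obtained by contracting towards $z$ form a second family of
curves, along which it decreases at almost unit rate. The two families
therefore cut out rhombi. We arrange a row of them, all of the same size,
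leading from $\sigma_{xz}(R/L)$ almost to $y$.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Write $\kappa=\kappa(X)$ and assume $\epsilon\leq1$. Choose $r$ with
$w(r)/r<\kappa+\epsilon/2$. After rescaling the metric we may take $r=1$. There
is then $\eta\in(0,1]$ such that every $(1,\eta)$-rhombus has width at most
$\kappa+\epsilon/2$. Set
\[
 \beta=\epsilon/8,\qquad\delta=\eta\beta/2,\qquad
 R_0=\max(2/\eta,\,48/\epsilon).
\]

Let $x,y,z$ be as in the statement. For $a\in[0,R]$ put
\[
 c(a)=\sigma_{xy}(a/R),\qquad e(a)=d(c(a),z)-(L-a).
\]
The function $e$ is convex and non-negative, with $e(0)=0$ and
$e(R)\leq\delta R$. It is therefore non-decreasing, and
\begin{equation}
\label{eq:slope}
 e(a')-e(a)\leq(a'-a)\,\frac{e(R)-e(a')}{R-a'}\leq\frac\eta2\,(a'-a)
 \qquad\text{for }0\leq a\leq a'\leq(1-\beta)R.
\end{equation}
For $\lambda\in[0,1]$ let $F(a,\lambda)=\sigma_{c(a)z}(1-\lambda)$.
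By~\eqref{eq:conical}, and because chosen geodesics have constant speed,
\begin{align}
 d(F(a,\lambda),F(a',\lambda))&\leq\lambda\abs{a-a'},\label{eq:F1}\\
 d(F(a,\lambda),F(a,\lambda'))&=\abs{\lambda-\lambda'}\,(L-a+e(a)),
 \label{eq:F2}\\
 d(F(a,\lambda),z)&=\lambda\,(L-a+e(a)).\label{eq:F3}
\end{align}

Let $D=L-R$, so that $D\geq R$ and $L\leq2D$, and let $\rho=1+1/D$. Define
\[
 s_j=L\rho^{-j},\qquad a_j=L-s_j,\qquad\lambda_j=D/s_j.
\]
The sequence $a_j$ increases from $0$ towards $L$. Let $J$ be the last index
with $a_J\leq(1-\beta)R$. For $j\leq J$ we have $s_j\geq D$, so
$\lambda_j\leq1$ and the point
\[
 m_j=F(a_j,\lambda_j)
\]
is defined. Note that $m_0=\sigma_{xz}(R/L)$. The increment
$a_{j+1}-a_j=s_{j+1}/D$ is always at most $2$, and it is at least $1$ when
$j<J$. Hence
\begin{equation}
\label{eq:J}
 J\leq R,\qquad R-a_J\leq\beta R+2.
\end{equation}

Fix $j<J$, and consider the points
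\[
 p=F(a_j,\lambda_{j+1}),\qquad q=F(a_{j+1},\lambda_j).
\]
We claim that $p,m_j,m_{j+1},q$ form a $(1,\eta)$-rhombus. We will use the
identities
\[
 \lambda_js_j=\lambda_{j+1}s_{j+1}=D,\qquad\lambda_{j+1}s_j=D+1,\qquad
 \lambda_js_{j+1}=D-1+\frac1{D+1}.
\]
By~\eqref{eq:F1},
\[
 d(p,m_{j+1})\leq\lambda_{j+1}(s_j-s_{j+1})=1,\qquad
 d(m_j,q)\leq\lambda_j(s_j-s_{j+1})\leq1.
\]
For $i\leq J$ we have $e(a_i)\leq\delta R\leq\delta s_i$. So~\eqref{eq:F2}
gives
\begin{align*}
 d(p,m_j)&\leq(1+\delta)(\lambda_{j+1}-\lambda_j)s_j=1+\delta,\\
 d(m_{j+1},q)&\leq(1+\delta)(\lambda_{j+1}-\lambda_j)s_{j+1}\leq1+\delta.
\end{align*}
Finally, by~\eqref{eq:F3} and~\eqref{eq:slope},
\begin{align*}
 d(p,q)\geq d(p,z)-d(q,z)
 &=2-\frac1{D+1}+\lambda_{j+1}e(a_j)-\lambda_je(a_{j+1})\\
 &\geq2-\frac\eta2-\lambda_j\bigl(e(a_{j+1})-e(a_j)\bigr)\\
 &\geq2-\frac\eta2-\frac\eta2\,\lambda_j(s_j-s_{j+1})\geq2-\eta.
\end{align*}
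This proves the claim. Thus $d(m_j,m_{j+1})\leq\kappa+\epsilon/2$, and
by~\eqref{eq:J},
\[
 d(m_0,m_J)\leq(\kappa+\epsilon/2)R.
\]

It remains to go from $m_J$ to $y$. By~\eqref{eq:F2},
\[
 d(m_J,c(a_J))\leq(1+\delta)(1-\lambda_J)s_J=(1+\delta)(R-a_J).
\]
Since $d(c(a_J),y)=R-a_J$, we get
$d(m_J,y)\leq3(\beta R+2)\leq\epsilon R/2$. Adding the two estimates proves the
theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cones}]
Suppose that $\kappa(X)=0$. In an asymptotic cone, let $y$ lie on a geodesic
from $x$ to $z$, with $0<d(x,y)<d(x,z)/2$. For each $\epsilon>0$, sequences
representing $x,y,z$ satisfy the hypotheses of Theorem~\ref{thm:triangle} for
almost all indices, in the sense of the ultrafilter. Hence $y$ is determined by
$x$, $z$ and $d(x,y)$. Two geodesics from $x$ to $z$ therefore agree on their
first half. Exchanging $x$ and $z$, they agree on the second half too.

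If $\kappa(X)>0$, then for each $n$ there is an $(n,1/n)$-rhombus of width at
least $\kappa(X)n/2$. Rescaled by $1/n$, these rhombi give two points with
distinct midpoints in an asymptotic cone.
\end{proof}

\section{Approximation by straight rays}
\label{sec:rays}

We use the following theorem of Gou\"ezel and Karlsson, which strengthens
\cite[Proposition~4.2]{KM99}.

\begin{thm}[{\cite[Theorem~1.1]{GK20}}]
\label{thm:good}
Let $T$ be ergodic, and let $a(n,\omega)$ be measurable functions satisfying
$a(n+m,\omega)\leq a(n,\omega)+a(m,T^n\omega)$. Assume that $a(1,\cdot)$ is
integrable and that $A=\inf_n\frac1n\int a(n,\omega)\dd\mu$ is finite. For
almost every $\omega$, one can find $n_i\to\infty$ and $\delta_\ell\to0$ with
\[
 a(n_i,\omega)-a(n_i-\ell,T^\ell\omega)\geq(A-\delta_\ell)\ell
 \qquad\text{for all }i\text{ and all }\ell\leq n_i.
\]
\end{thm}

The next proof follows the scheme of~\cite{KM99}, with
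Theorem~\ref{thm:triangle} in place of uniform convexity.

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
The distance between two straight rays from $x_0$ is a convex function
vanishing at $0$. If it is $o(t)$, it vanishes identically. This proves
uniqueness. If $A=0$ the constant ray works, so assume $A>0$.

Apply Theorem~\ref{thm:good} to $a(n,\omega)=d(x_0,x_n(\omega))$. Fix $\omega$
satisfying its conclusion and such that
$R_\ell\coloneqq d(x_0,x_\ell)=A\ell+o(\ell)$. As $u(\ell,\omega)$ is a
semi-contraction, $d(x_\ell,x_{n_i})\leq a(n_i-\ell,T^\ell\omega)$. Thus for
$\ell\leq n_i$,
\[
 d(x_0,x_\ell)+d(x_\ell,x_{n_i})-d(x_0,x_{n_i})
 \leq R_\ell-(A-\delta_\ell)\ell.
\]
The right side is $o(R_\ell)$ and does not depend on $i$.

Let $c_i$ be the straight segment from $x_0$ to $x_{n_i}$, at unit speed, and
let $\epsilon>0$. By Theorem~\ref{thm:triangle} there is $\ell_0$ such that,
for each $\ell\geq\ell_0$,
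\begin{equation}
\label{eq:close}
 d(x_\ell,c_i(R_\ell))\leq\epsilon R_\ell\qquad\text{for all large }i.
\end{equation}
Given $t>0$, choose $\ell\geq\ell_0$ with $R_\ell\geq t$. By convexity, for all
large $i$ and $j$,
\[
 d(c_i(t),c_j(t))\leq\frac t{R_\ell}\,d(c_i(R_\ell),c_j(R_\ell))
 \leq2\epsilon t.
\]
Since $\epsilon$ is arbitrary and $X$ is complete, the $c_i$ converge pointwise
to a unit speed straight ray $c$. Letting $i\to\infty$ in~\eqref{eq:close}
shows that $d(x_\ell,c(R_\ell))=o(\ell)$. So $\gamma_\omega(t)=c(At)$ has the
required property. By~\eqref{eq:conical},
$\gamma_\omega(t)=\lim_n\sigma_{x_0x_n}(t/n)$, which proves measurability.
\end{proof}

By ergodic decomposition, Theorem~\ref{thm:ray} also holds when $T$ is not
ergodic. The speed of the ray may then depend on $\omega$.

For the converse we use the same ruled triangles. If they stay wide at all
scales, we can extract from them a half-plane with two independent families of
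geodesics.

\begin{lem}
\label{lem:halfplane}
Let $X$ be proper and cocompact with $\kappa(X)>0$. There are $\theta>0$,
$\lambda\in[1/2,1]$, a map $\psi:[0,\infty)\times\R\to X$ and a $1$-Lipschitz
function $h:X\to\R$ such that each $\psi(a,\cdot)$ is a unit speed straight
line and, for all $a,s\geq0$ and $t\in\R$,
\begin{gather}
 h(\psi(a,t))=t,\qquad
 d(\psi(a,t),\psi(a+s,t+\lambda s))\leq\lambda s,\label{eq:psi1}\\
 \theta a\leq d(\psi(0,t),\psi(a,t))\leq2a.\label{eq:psi2}
\end{gather}
\end{lem}

\begin{proof}
Let $\theta=\kappa(X)/4$. For each $R>0$ there are points $x,z$ at distance
$2R$ having two midpoints at distance at least $4\theta R$. One of these
midpoints, say $y$, is at distance at least $2\theta R$ from
$\sigma_{xz}(1/2)$. Put $c(a)=\sigma_{xy}(a/R)$ and
\[
 \Psi(a,t)=\sigma_{c(a)z}\Bigl(\frac{t-a}{2R-a}\Bigr),
 \qquad0\leq a\leq R,\quad a\leq t\leq2R.
\]
As $d(c(a),z)=2R-a$, the path $\Psi(a,\cdot)$ has unit speed and
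$d(\Psi(a,t),z)=2R-t$. By~\eqref{eq:conical},
\begin{equation}
\label{eq:Psi}
 d(\Psi(a,t),\Psi(a+s,t+\Lambda s))\leq\Lambda s,
 \qquad\text{where }\Lambda=\frac{2R-t}{2R-a}\leq1.
\end{equation}
It follows that $\Psi$ is $2$-Lipschitz in its first variable.

The function $g(a)=d(\Psi(a,R),y)$ is $2$-Lipschitz on $[0,R]$, with
$g(0)\geq2\theta R$ and $g(R)=0$. Let $a_0$ maximize $g(a)+\theta a$. Then
$g(a_0)\geq\theta R$, so $R-a_0\geq\theta R/2$. Moreover, for
$0\leq a\leq R-a_0$,
\begin{equation}
\label{eq:record}
 d(\Psi(a_0,R),\Psi(a_0+a,R))\geq g(a_0)-g(a_0+a)\geq\theta a.
\end{equation}

Applying an isometry that preserves $\sigma$, we may assume that $\Psi(a_0,R)$
lies in a compact set independent of $R$. The map
$(a,t)\mapsto\Psi(a_0+a,R+t)$ is defined for $0\leq a\leq\theta R/4$ and
$\abs t\leq\theta R/4$. By the Arzel\`a--Ascoli theorem, along some sequence
$R\to\infty$ these maps converge locally uniformly to a map $\psi$, the
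functions $R-d(\cdot,z)$ converge locally uniformly to a function $h$, and
$R/(2R-a_0)$ tends to some $\lambda\in[1/2,1]$.

The paths $\psi(a,\cdot)$ are unit speed straight lines, and~\eqref{eq:psi1}
follows from $d(\Psi(a,t),z)=2R-t$ and~\eqref{eq:Psi}. The function
$t\mapsto d(\psi(0,t),\psi(a,t))$ is convex on $\R$ and at most $2a$, so it is
constant. By~\eqref{eq:record}, its value at $t=0$ is at least $\theta a$.
\end{proof}

We conclude with the construction of Kohlberg and Neyman~\cite{KN81}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $a:[0,\infty)\to[0,\infty)$ be continuous and piecewise linear, with
$a(0)=0$ and slopes alternately $0$ and $1/\lambda$. Take the intervals of
linearity to grow so fast that $a(t)/t$ has lower limit $0$ and upper limit
$1/\lambda$. By~\eqref{eq:psi1}, the path $\zeta(t)=\psi(a(t),t)$ is
$1$-Lipschitz and satisfies $h(\zeta(t))=t$. Hence it is a unit speed geodesic
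ray. With $x_0=\zeta(0)$, the map
\[
 f(x)=\zeta\bigl(d(x_0,x)+1\bigr)
\]
is a semi-contraction, and $f^nx_0=\zeta(n)$.

By~\eqref{eq:psi2}, the sequence $d(f^nx_0,\psi(0,n))/n$ does not converge. On
the other hand, $d(\gamma(n),\psi(0,n))/n$ converges for every straight ray
$\gamma$, by convexity. So $d(f^nx_0,\gamma(n))$ cannot be $o(n)$.
\end{proof}

\section{Poisson boundaries}
\label{sec:poisson}

We need Kaimanovich's ray criterion~\cite[Theorem~5.5]{Ka00} in the following
form. Let $G$ act by isometries on $X$, and suppose that the sets
$G_n=\{g:d(x_0,gx_0)\leq n\}$ grow at most exponentially. Let $\pi$ have finite
first moment; its entropy is then finite. Let $B$ be an equivariant quotient of
the Poisson boundary, and let $\xi\in B$ be the image of the sample path
$(w_n)$. If there are measurable maps $\Pi_n:B\to G$ with
$d(w_nx_0,\Pi_n(\xi)x_0)=o(n)$ almost surely, then $B$ is the whole Poisson
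boundary.

\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
As $X$ is proper and cocompact, there is $C$ such that every closed ball of
radius $2$ is covered by $C$ closed unit balls. As $X$ is geodesic, a ball of
radius $n+1$ is then covered by $C^n$ unit balls. A unit ball contains $gx_0$
for at most $\abs{G_2}$ elements $g$, and $\abs{G_2}$ is finite because the
action is proper. So the sets $G_n$ grow at most exponentially.

If $A=0$, apply the criterion with $B$ a point and $\Pi_n$ equal to the identity
element of $G$.

If $A>0$, apply Theorem~\ref{thm:ray} to the shift $T$ on the space of
increments $\omega=(g_1,g_2,\dots)$. It gives a unit speed straight ray
$\xi(\omega)\in\partial X$ with $d(w_nx_0,\xi(\omega)(An))=o(n)$. By convexity,
$w_nx_0$ converges to $\xi(\omega)$. The uniqueness of the ray shows that
$\xi(\omega)=g_1\xi(T\omega)$. Thus $\partial X$, with the law of $\xi$, is an
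equivariant quotient of the Poisson boundary. Enumerate $G$, and let
$\Pi_n(\xi)$ be the first element $g$ that minimizes $d(gx_0,\xi(An))$. Then
\[
 d(w_nx_0,\Pi_n(\xi)x_0)\leq2\,d(w_nx_0,\xi(An))=o(n),
\]
and the criterion applies.
\end{proof}

\section{Cocycles with several parameters}
\label{sec:several}

In this section we prove Theorem~\ref{thm:flat}. We will repeatedly use the
inequality
\begin{equation}
\label{eq:shift}
 d(x_{p+s}(\omega),x_{q+s}(\omega))\leq d(x_p(T^s\omega),x_q(T^s\omega)),
 \qquad p,q,s\in S,
\end{equation}
which holds because $u(s,\omega)$ is a semi-contraction. In particular,
$d(x_z,x_{z+e_i})\leq b(T^z\omega)$, so all the distances $d(x_p,x_q)$ are
integrable.

For $p\in S$, apply the non-ergodic form of Theorem~\ref{thm:ray} to the
cocycle $u(np,\omega)$ over $T^p$. Almost surely, we obtain straight rays
$\gamma_p$ from $x_0$ with
\begin{equation}
\label{eq:rational}
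 d(x_{np},\gamma_p(n))=o(n).
\end{equation}
By uniqueness, $\gamma_{mp}(t)=\gamma_p(mt)$ for $m\in\N$. By convexity, the
limit
\[
 D(p,q,\omega)=\lim_{t\to\infty}\frac1t\,d(\gamma_p(t),\gamma_q(t))
 =\lim_{n\to\infty}\frac1n\,d(x_{np},x_{nq})
\]
exists. The main point is that this limit is translation invariant, although
the maps $u(s,\omega)$ may strictly decrease distances.

\begin{lem}
\label{lem:seminorm}
There is a seminorm on $\R^k$ such that $D(p,q,\omega)=\norm{p-q}$ almost
surely, for all $p,q\in S$.
\end{lem}

\begin{proof}
Fix $s\in S$. We have $d(x_{np},x_{np+s})\leq d(x_0,x_s(T^{np}\omega))$, and
the right side is almost surely $o(n)$ by the Borel--Cantelli lemma. The same
holds with $q$ in place of $p$. So~\eqref{eq:shift} gives
$D(p,q,\omega)\leq D(p,q,T^s\omega)$. The two sides have the same law, hence
they are almost surely equal. By ergodicity, $D(p,q,\omega)$ is almost surely a
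constant $D(p,q)$.

Let $E(p,q)=\int d(x_p,x_q)\dd\mu$. This is a pseudometric on $S$, and
\begin{equation}
\label{eq:E}
 E(p+s,q+s)\leq E(p,q)
\end{equation}
by~\eqref{eq:shift}. The functions $d(x_{np},x_{nq})/n$ are dominated by a sum
of two Birkhoff averages of integrable functions, so they are uniformly
integrable. Therefore $D(p,q)=\lim_nE(np,nq)/n$, and
$D(p+s,q+s)\leq D(p,q)$.

For the reverse inequality, pass from $np+s$ to $nq+s$ by replacing one $p$
with a $q$ at each step. Each step is a translate of the pair $(p+s,q+s)$ by an
element of $S$. So~\eqref{eq:E} gives
\[
 E(np,nq)\leq E(np+s,nq+s)+2E(0,s)\leq nE(p+s,q+s)+2E(0,s).
\]
Hence $D(p,q)\leq E(p+s,q+s)$. Apply this to $mp$, $mq$ and $ms$, divide by
$m$, and let $m\to\infty$. Since $D(mp,mq)=mD(p,q)$, we obtain
$D(p,q)\leq D(p+s,q+s)$.

Thus $D$ is a homogeneous and translation invariant pseudometric on $S$. It
follows that $D(p,q)$ is a function of $p-q\in\Z^k$, and that this function is
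even, subadditive and homogeneous. It extends to a seminorm on $\R^k$.
\end{proof}

To pass from rational directions to all of $S$, we need to control the cocycle
on small cubes. The following argument is in the spirit of~\cite{Bo90,BD91}.
Let $Q_n=S\cap[-n,n]^k$. A \emph{cube of side $m$} is a subset of $S$ of the
form $p+\{0,\dots,m-1\}^k$.

\begin{lem}
\label{lem:cubes}
Suppose that $k\geq2$ and $\int_0^\infty\mu(b>\lambda)^{1/k}\dd\lambda<\infty$.
For almost every $\omega$ there is a function $\rho$, with $\rho(\epsilon)\to0$
as $\epsilon\to0$, such that
\[
 \diam\{x_p:p\in Q\}\leq\rho(\epsilon)\,n
\]
for every $n\geq1$ and every cube $Q\subset Q_n$ of side at most $\epsilon n$.
\end{lem}

\begin{proof}
We write $C$ for constants depending only on $k$. For $p,q\in Q$, choose a
simple nearest neighbour path in $Q$ from $p$ to $q$ that stays within distance
$C$ of the Euclidean segment $[p,q]$. Fix $p$ and $z$ in $Q$. If the path to
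$q$ visits $z$, then $q$ lies in a cone with apex $p$ and aperture at most
$C/(1+\abs{z-p})$. The proportion of such $q$ in $Q$ is at most
$C(1+\abs{z-p})^{1-k}$. Summing along the paths gives
\[
 \frac1{\abs Q}\sum_{q\in Q}d(x_p,x_q)
 \leq C\sum_{z\in Q}\frac{b(T^z\omega)}{(1+\abs{z-p})^{k-1}}.
\]
For any finite set $Z\subset\Z^k$ we have
$\sum_{z\in Z}(1+\abs{z-p})^{1-k}\leq C\abs Z^{1/k}$, since the sum is largest
when $Z$ consists of the lattice points closest to $p$. Writing
$b=\int_0^\infty1_{b>\lambda}\dd\lambda$, we obtain
\begin{equation}
\label{eq:sobolev}
 \diam\{x_p:p\in Q\}
 \leq C\int_0^\infty\abs{\{z\in Q:b(T^z\omega)>\lambda\}}^{1/k}\dd\lambda.
\end{equation}

Let $M_\lambda(\omega)$ be the supremum over $n$ of the proportion of
$z\in Q_n$ with $b(T^z\omega)>\lambda$. The maximal ergodic inequality for
cubes~\cite[Section~6.2]{Kr85} states that
$\mu(M_\lambda>t)\leq C\mu(b>\lambda)/t$. Since $k\geq2$,
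\[
 \int M_\lambda^{1/k}\dd\mu
 \leq\int_0^\infty\min\bigl(1,C\mu(b>\lambda)t^{-k}\bigr)\dd t
 \leq C\mu(b>\lambda)^{1/k}.
\]
Hence $\int_0^\infty M_\lambda(\omega)^{1/k}\dd\lambda$ is finite almost
surely. By~\eqref{eq:sobolev}, we may take
\[
 \rho(\epsilon)
 =C\int_0^\infty\min\bigl(\epsilon,M_\lambda(\omega)^{1/k}\bigr)\dd\lambda,
\]
which tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Fix a typical $\omega$ and drop it from the notation. On the rational points of
$V$, set $\Gamma(p/n)=\gamma_p(1/n)$. This does not depend on the
representation of the point. By convexity and Lemma~\ref{lem:seminorm},
$d(\gamma_p(t),\gamma_q(t))\leq t\norm{p-q}$ for all $t\geq0$. So $\Gamma$ is
$1$-Lipschitz for the seminorm, and it extends to $V$ by completeness.

Each path $t\mapsto\Gamma(tv)$ is a limit of straight rays, hence straight. The
functions $(v,v')\mapsto d(\Gamma(tv),\Gamma(tv'))/t$ are uniformly Lipschitz,
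and they converge to $\norm{v-v'}$ at rational points. They therefore converge
everywhere, uniformly on compact sets. This proves~(1), while~(2)
is~\eqref{eq:rational}.

\smallskip

For $k=1$, statement~(3) follows from~(2), so let $k\geq2$. Fix an integer
$K\geq1$. Given $p\in S$ with $n=\max_i\abs{p_i}\geq K$, put
$m=\lceil n/K\rceil\leq2n/K$. Then $p$ lies in a cube
$mq+\{0,\dots,m-1\}^k$ contained in $Q_{2n}$, with $q\in Q_{K}$. By
Lemma~\ref{lem:cubes},
\[
 d(x_p,\Gamma(p))\leq2n\rho(1/K)+d(x_{mq},\Gamma(mq))+\norm{p-mq}.
\]
As $q$ ranges over a finite set, the middle term is $o(n)$ by~(2). The last
term is at most $(2n/K)\sum_i\norm{e_i}$. Letting $n\to\infty$ and then
$K\to\infty$ proves~(3).

\smallskip

In a CAT(0) space, the sum of the squared diagonals of a quadrilateral is at
most the sum of its squared sides. Any parallelogram in $\R^k$ can be
translated into $V$. Dilate it by $t$, apply this inequality to the images of
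its vertices under $\Gamma$, and let $t\to\infty$. By~(1),
\[
 \norm{v+v'}^2+\norm{v-v'}^2\leq2\norm v^2+2\norm{v'}^2
 \qquad\text{for all }v,v'\in\R^k.
\]
Replacing $(v,v')$ by $(v+v',v-v')$ gives the opposite inequality. So the
parallelogram law holds, which is~(4).

\smallskip

To prove~(5), fix $y\in\R^k$ and consider the defect
\[
 \Delta_y(v)=\norm y-d(\Gamma(v),\Gamma(v+y))\in[0,\norm y].
\]
We claim that its average over $v\in[t,2t]^k$ tends to $0$ as $t\to\infty$. Let
$\epsilon>0$ be small and $m=\lfloor\epsilon t\rfloor$. By the triangle
inequality and the locally uniform convergence in~(1),
\[
 \frac1m\sum_{j=0}^{m-1}\Delta_y(v+jy)
 \leq\norm y-\frac1m\,d(\Gamma(v),\Gamma(v+my))\longrightarrow0,
\]
uniformly in $v\in[t,2t]^k$. Translating the cube by $jy$, with $j<m$, changes
the average of $\Delta_y$ by $O(\epsilon)$, where the constant depends only on
$y$ and the seminorm. As $\epsilon$ is arbitrary, the claim follows.

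The claim is unaffected by a fixed translation of the cube. Apply it to the
differences of points in a finite set of rational vectors, and let this set
increase. We find $t_j\to\infty$ and $v_j\in[t_j,2t_j]^k$ such that
\[
 d(\Gamma(v_j+y),\Gamma(v_j+y'))\longrightarrow\norm{y-y'}
\]
for all rational $y,y'$. Choose isometries $g_j$ that bring $\Gamma(v_j)$ into
a fixed compact set. By the Arzel\`a--Ascoli theorem, a subsequence of the maps
$y\mapsto g_j\Gamma(v_j+y)$ converges to a map $\Gamma_\infty:\R^k\to X$. It
satisfies $d(\Gamma_\infty(y),\Gamma_\infty(y'))=\norm{y-y'}$ for all $y,y'$,
and so induces the required embedding.
\end{proof}

\end{document}
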